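\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\diag}{diag}

\title{A short proof that the groups $\PSL_d(O)$ are uniformly bi-interpretable with the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Avni and Meiri proved that the groups $\PSL_d(O)$, with $d\geq 3$ and $O$ a ring of $S$-integers in a number field, are bi-interpretable with $\Z$ by formulas that depend on neither $d$ nor $O$. Consequently, one first order sentence recognizes them among finitely generated groups. We give a proof in which the uniformity in $d$ comes from two computations with matrices of rank one.
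\end{abstract}

\section{Introduction}

This note gives a new proof of the main result of Avni and Meiri in \cite{AM2}. Having shown in \cite{AM1} that many higher rank lattices are, one at a time, bi-interpretable with $\Z$, they conjectured that a single sentence characterizes the higher rank arithmetic groups among finitely generated groups. Their evidence is the following theorem, whose terms are explained in Definition \ref{def:logic}.

\begin{theorem}[Avni--Meiri]\label{thm:main}
Let $(\Gamma_n)_n$ list the groups $\PSL_d(O)$, where $d$ ranges over the integers $\geq 3$ and $O$ over the rings of $S$-integers of all number fields, $S$ being any finite set of places that includes the archimedean ones. Then $(\Gamma_n)_n$ is bi-interpretable with $\Z$.
\end{theorem}

They draw two consequences, which we prove in \S\ref{sec:cor}.

\begin{corollary}\label{cor:sentence}
There is a sentence in the language of groups whose finitely generated models are exactly the finitely generated groups isomorphic to some $\Gamma_n$.
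\end{corollary}

\begin{corollary}\label{cor:subgroups}
There is one formula which, as its parameters vary, defines every finitely generated subgroup of every $\Gamma_n$.
\end{corollary}

For fixed $d$, bi-interpretations of such groups with their rings are constructed in \cite{AM1,SM,ST,BG}. The formulas there depend on $d$, and removing this dependence is the difficulty in Theorem \ref{thm:main}. In \cite{AM2} this is done by defining the congruence subgroups through products of conjugacy classes, reading off eigenvalues by Chebotarev's theorem, recovering the elements of a maximal torus from ratios of eigenvalues by a genericity argument, and finally comparing traces.

We replace all of these steps by two observations.
\begin{enumerate}
\item The elementary matrix $e_{i,d}(1)$ is the only solution of a pair of commutator equations in which the index $i$ appears as an eigenvalue, and thus as an element of $O$ (Lemma \ref{lem:eigen}). So one formula defines the map $(i,j,a)\mapsto e_{i,j}(a)$ for all $d$.
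\item An element $g$ is determined by the relations $[gxg^{-1},y]=1$, where $x$ and $y$ are products of two and of four elementary matrices (Lemma \ref{lem:rigid}).
\end{enumerate}
Apart from basic facts on number fields, we quote only the definability of recursively enumerable sets and the finiteness theorem for the unit equation. The latter is used only to prove statements about the ring $O$ of the kind that \cite{AM2} takes as known.

Several ingredients are borrowed. The interpretation of $O$ on a root subgroup goes back to Mal'cev and is used in \cite{AM2,ST}. Extending the definability of an isomorphism from a subset to the whole group is also the strategy of \cite{AM1,AM2,ST}, and Lemma \ref{lem:extend} isolates it. The choice of $x$ in Lemma \ref{lem:rigid} is the basic device of the decomposition of transvections of Stepanov and Vavilov \cite{SV}. Uniform definitions of $\Z$ are due to J.~Robinson \cite{Rob} and Rumely \cite{Ru}, and Lemma \ref{lem:Z} follows Robinson's method of induction on definable finite sets. The deduction of Corollary \ref{cor:sentence} is a version of an argument of Khelif \cite{Kh}; see also \cite{Ni}.

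\section{Model theory preliminaries}

We use the notions of \cite{AM2}. Interpretations on quotients are allowed there, but we will not need them.

\begin{definition}\label{def:logic}
Let $(M_n)_n$ be a sequence of structures in one language.
\begin{enumerate}
\item A sequence of sets $A_n\subseteq M_n^k$ is \emph{definable} if one formula defines $A_n$ in $M_n$ for all $n$, with parameters from $M_n$ that may depend on $n$. A sequence of functions is definable if the sequence of graphs is.
\item An \emph{interpretation} of $(M'_n)_n$ in $(M_n)_n$ is a definable sequence $(H_n)_n$ with bijections $h_n:H_n\to M'_n$ under which the operations and relations of $M'_n$ pull back to definable sequences. An interpretation of $(M_n)_n$ in itself is \emph{trivial} if $(h_n)_n$ is definable.
\item Two sequences are \emph{bi-interpretable} if there are interpretations in both directions whose two compositions are trivial. The ring $\Z$ is regarded as a constant sequence.
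\end{enumerate}
\end{definition}

From now on we omit the index $n$. \emph{The word ``definable'' always refers to the whole sequence}: the formula, and hence the number of parameters, must not depend on $d$ or $O$.

\begin{theorem}[G\"odel, Kleene; see {\cite[Chapter 14]{Rog}}]\label{thm:godel}
For each $k$, there is a formula $\xi(x_1,\dots,x_k,y)$ in the language of rings such that every recursively enumerable subset of $\Z^k$ is defined by $\xi(x_1,\dots,x_k,c)$ for some $c\in\Z$.
\end{theorem}

In particular, any sequence of computable functions $\Z^k\to\Z$ is definable.

\begin{definition}
Let $X$ and $Y$ be subsets of a group $\Gamma$. We say that $X$ \emph{separates} $Y$ if there is a definable relation $R\subseteq\Gamma\times\Gamma^r$ such that the sets $\{\bar x\in X^r\mid (y,\bar x)\in R\}$, for $y\in Y$, are pairwise distinct.
\end{definition}

\begin{lemma}\label{lem:extend}
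Let $\kappa:\Gamma\to H$ be an isomorphism onto a group whose underlying set and multiplication are definable in $\Gamma$. Let $X,Y\subseteq\Gamma$ be definable sets such that $X$ separates $Y$. If $\kappa|_X$ is definable, then so is $\kappa|_Y$.
\end{lemma}

\begin{proof}
The image under $\kappa$ of a definable set is definable: evaluate the same formula in $H$, with the parameters replaced by their images. So $\kappa(Y)$ and $\kappa(R)$ are definable, where $R$ is the separating relation. For $y\in Y$, the element $\kappa(y)$ is the only $z\in\kappa(Y)$ that satisfies
\[
(\forall\bar x\in X^r)\quad (y,\bar x)\in R\ \leftrightarrow\ (z,\kappa(\bar x))\in\kappa(R).
\]
This condition applies $\kappa$ only to elements of $X$, so it is definable.
\end{proof}

\section{Notation}\label{sec:notation}

\begin{enumerate}
\item Throughout, $O$ is a ring of $S$-integers of a number field $K$, $d\geq3$, and $\Gamma=\PSL_d(O)$ is the quotient of $\SL_d(O)$ by its scalar matrices. A matrix and its image in $\Gamma$ get the same name. We put $[g,h]=ghg^{-1}h^{-1}$.
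\item The standard column vectors are $e_1,\dots,e_d$ and the standard row vectors are $f_1,\dots,f_d$. For $i\neq j$ and $a\in O$, put $e_{i,j}(a)=1+ae_if_j$. The set of all these elements of $\Gamma$ is $\E$; it contains $1$. We write $\epsilon(a)=e_{1,d}(a)$ and $\epsilon=\epsilon(1)$.
\item A \emph{transvection} is a matrix $1+v\phi$, where $v$ is a nonzero column, $\phi$ is a nonzero row, and $\phi v=0$. We have $g(1+v\phi)g^{-1}=1+(gv)(\phi g^{-1})$.
\item Two unipotent matrices with the same image in $\Gamma$ are equal. So if $x$ and $y$ are unipotent, a relation $gxg^{-1}=y$ holds in $\Gamma$ if and only if it holds for matrices. We use this without further comment.
\item The conjugacy class of $\epsilon$ in $\Gamma$ is $\CC$. Conjugation by signed permutation matrices shows that it contains every $e_{i,j}(\pm1)$, since $d\geq 3$. We represent $x=g\epsilon g^{-1}\in\CC$ by its unipotent lift, which is a transvection, and for $a\in O$ we put
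\[
x^a:=1+a(x-1)=g\epsilon(a)g^{-1}.
\]
\end{enumerate}

\section{Lemmas on $O$ and $\SL_d(O)$}

By the theorem of Siegel and Mahler, the equation $u+u'=1$ has only finitely many solutions in units of a ring of $S$-integers of a number field (see, for example, \cite{Ev}). Applied to $O[1/r]$, it shows that for every nonzero $r\in O$ the set
\[
D(r)=\{a\in O\mid \text{$a$ and $a+1$ both divide $r$}\}
\]
is finite.

\begin{lemma}\label{lem:Z}
The subring $\Z$ is definable in $O$.
\end{lemma}

\begin{proof}
For $r,m,c\in O$ with $r\neq0$, let $D(r,m,c)$ be the set of $a\in D(r)$ such that $a-c$ is not invertible modulo $m$.

Every interval $\{1,\dots,k\}$ has this form. Indeed, it lies in $D(r)$ for $r=(k+1)!$. Choose distinct rational primes $p_1,\dots,p_k$ that are not units of $O$ and are coprime in $O$ to all differences of distinct elements of $D(r)$; only finitely many primes are excluded. Put $m=p_1\cdots p_k$, and choose $c\in\Z$ with $c\equiv i\pmod{p_i}$ for all $i$. For $a\in D(r)$, the element $a-c$ is invertible modulo $p_i$ exactly when $a\neq i$. Hence $D(r,m,c)=\{1,\dots,k\}$.

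It follows that $b\in O$ is a positive integer if and only if some set $D=D(r,m,c)$ contains $1$ and contains $a+1$ for every $a\in D\smallsetminus\{b\}$. For if $b$ were not a positive integer, such a set would contain all positive integers, whereas it is finite. This is a first order condition on $b$.
\end{proof}

\begin{lemma}\label{lem:O}
Fix $\theta\in O$ with $K=\Q(\theta)$. An element $a\in O$ is determined by the set of triples $(m,k,s)\in\Z^3$ such that $\theta+k$ divides $ma-s$.
\end{lemma}

\begin{proof}
Write $ma=P(\theta)$ with $0\neq m\in\Z$ and $P\in\Z[X]$. The set contains $(m,k,P(-k))$ for every $k\in\Z$. If $b$ has the same set, then every $\theta+k$ divides $r=m(a-b)$. So $r=0$, since otherwise $D(r)$ would contain $\theta+\Z$.
\end{proof}

The remaining lemmas use only that $O$ is a domain of characteristic zero. The first two are standard.

\begin{lemma}\label{lem:root}
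The center of $\Cent_\Gamma(\epsilon)$ is $\epsilon(O)$.
\end{lemma}

\begin{proof}
A matrix that commutes with $\epsilon$ commutes with every $\epsilon(a)$, which gives one inclusion. Conversely, an element $g$ of this center commutes with $e_1f_j$ for $j\neq1$ and with $e_if_d$ for $i\neq d$. Commuting with $e_if_j$ means that $g_{ii}=g_{jj}$ and that column $i$ and row $j$ of $g$ vanish off the diagonal. Thus $g=\lambda+ae_1f_d$ with $\lambda^d=1$, and this is $\epsilon(a/\lambda)$ in $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:commute}
Two transvections $1+v\phi$ and $1+w\psi$ commute if and only if $\phi w=\psi v=0$.
\end{lemma}

\begin{proof}
They commute if and only if $(\phi w)\,v\psi=(\psi v)\,w\phi$. Applying this identity to $v$ gives $(\phi w)(\psi v)=0$. So one side of the identity vanishes, and therefore both do.
\end{proof}

We come to the two main lemmas. Let $I=\{2,\dots,d-1\}$, regarded also as a subset of $O$, and define three unitriangular matrices
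\[
\alpha=1+\sum_{i\in I}i\,e_if_{i-1},\qquad
\beta=1+\sum_{i\in I}e_{i-1}f_i,\qquad
\gamma=1+\sum_{i\in I}e_1f_i .
\]

\begin{lemma}\label{lem:eigen}
Let $x\in\CC$ and $t\in O$. The equations
\begin{equation}\label{eq:eigen}
[\gamma,x]=\epsilon,\qquad [\alpha,[\beta,x]]=x^t
\end{equation}
hold in $\Gamma$ if and only if $t\in I$ and $x=e_{t,d}(1)$.
\end{lemma}

\begin{proof}
For $v\in O^d$ with $v_d=0$, put $\chi(v)=1+vf_d$. We first show that $[\gamma,x]=\epsilon$ forces $x$ to have this form. Write $\gamma=1+e_1\sigma$, where $\sigma=\sum_{i\in I}f_i$, and write $x=1+w\phi$. The equation says that $x\gamma^{-1}x^{-1}=\gamma^{-1}\epsilon$, that is,
\[
(xe_1)(\sigma x^{-1})=e_1(\sigma-f_d).
\]
So $e_1$ is an eigenvector of the unipotent matrix $x$. Hence $xe_1=e_1$ and $\sigma x^{-1}=\sigma-f_d$. Since $x^{-1}=1-w\phi$, we get $(\sigma w)\phi=f_d$. Thus $\phi$ is proportional to $f_d$, and $x=\chi(v)$ for some $v$.

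Now let $x=\chi(v)$. If $u\in\SL_d(O)$ has last row $f_d$, then $[u,\chi(v)]=\chi((u-1)v)$. This applies to $\alpha$, $\beta$ and $\gamma$, so \eqref{eq:eigen} becomes
\[
\sum_{i\in I}v_i=1,\qquad \sum_{i\in I}i\,v_ie_i=tv .
\]
By the first equation, $v_i\neq0$ for some $i\in I$. The second then gives $t=i$ and $v=v_ie_i$, and the first gives $v_i=1$. Conversely, $t=i\in I$ and $v=e_i$ solve both equations.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $g,h\in\Gamma$. Suppose that $[gxg^{-1},y]=1$ implies $[hxh^{-1},y]=1$ whenever $x$ is a product of two elements of $\E$ and $y$ is a product of four. Then $g=h$.
\end{lemma}

\begin{proof}
Lift $g$ and $h$ to matrices, take $z\in\E$, and put $p=zg$ and $q=zh$. Let $x$ and $y$ be products of two elements of $\E$. The hypothesis, applied to $x$ and $z^{-1}yz$, shows that if $pxp^{-1}$ commutes with $y$, then so does $qxq^{-1}$.

We claim that each row of $q$ is proportional to the same row of $p$. Fix $l$ and $i\neq j$, and put $v=p_{lj}e_i-p_{li}e_j$, so that $f_lpv=0$. The claim amounts to $f_lqv=0$, and we may assume that $v\neq0$. Since $d\geq3$, we can choose $k\notin\{i,j\}$. We can also choose a nonzero $w\in O^d$, supported on two coordinates other than $l$, that satisfies the one linear equation $f_kp^{-1}w=0$. Each of the transvections
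\[
x=1+vf_k,\qquad y=1+wf_l
\]
is a product of two elements of $\E$. By Lemma \ref{lem:commute}, $pxp^{-1}=1+(pv)(f_kp^{-1})$ commutes with $y$. So $qxq^{-1}=1+(qv)(f_kq^{-1})$ commutes with $y$, and the same lemma gives $f_lqv=0$.

By the claim, $qp^{-1}=z(hg^{-1})z^{-1}$ is diagonal for every $z\in\E$. Taking $z=1$ gives $hg^{-1}=\diag(\lambda_1,\dots,\lambda_d)$. For $z=e_{i,j}(1)$, the $(i,j)$-entry of the conjugate is $\lambda_j-\lambda_i$. Hence $hg^{-1}$ is scalar.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{claim}\label{claim:ring}
The map $\epsilon(a)\mapsto a$ is an interpretation of $O$ in $\Gamma$. The map $(x,\epsilon(a))\mapsto x^a$ on $\CC\times\epsilon(O)$ and the set $\epsilon(\Z)$ are definable.
\end{claim}

\begin{proof}
The set $\epsilon(O)$ is definable by Lemma \ref{lem:root}. We have $y=x^a$ if and only if some $g$ satisfies $x=g\epsilon g^{-1}$ and $y=g\epsilon(a)g^{-1}$. The ring operations are given by
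\[
\epsilon(a+b)=\epsilon(a)\epsilon(b),\qquad \epsilon(ab)=[e_{1,2}(1)^a,\,e_{2,d}(1)^b].
\]
The last assertion now follows from Lemma \ref{lem:Z}.
\end{proof}

\begin{claim}\label{claim:elementary}
The map $(\epsilon(i),\epsilon(j),\epsilon(a))\mapsto e_{i,j}(a)$, for $1\leq i\neq j\leq d$ and $a\in O$, is definable. In particular, $\E$ is definable.
\end{claim}

\begin{proof}
By Lemma \ref{lem:eigen}, the equations \eqref{eq:eigen} define the map $\epsilon(i)\mapsto e_{i,d}(1)$ for $i\in I$, with the parameters $\alpha,\beta,\gamma,\epsilon$. The inverse transpose is an automorphism of $\Gamma$ that sends $e_{i,d}(1)$ to $e_{d,i}(-1)$, preserves $\CC$, and commutes with the operations $x\mapsto x^t$. So the equations \eqref{eq:eigen}, with $\alpha,\beta,\gamma,\epsilon$ replaced by their inverse transposes, define $\epsilon(i)\mapsto e_{d,i}(-1)$ for $i\in I$. The indices $1$ and $d$ are handled by the parameters $\epsilon$, $e_{d,1}(-1)$ and $\epsilon(d)$. Finally, for distinct $i,j<d$,
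\[
e_{i,d}(a)=e_{i,d}(1)^a,\quad e_{d,j}(a)=e_{d,j}(-1)^{-a},\quad e_{i,j}(a)=[e_{i,d}(a),e_{d,j}(1)].\qedhere
\]
\end{proof}

We now set up the two interpretations. By Claim \ref{claim:ring}, $\epsilon(k)\mapsto k$ interprets $\Z$ in $\Gamma$.

For the other direction, let $O_K$ be the ring of integers of $K$. Its class group is finite, so $O=O_K[1/s]$ for some nonzero $s\in O_K$, and $O$ is a recursively enumerable subset of the computable field $K$. List $\SL_d(O)$ effectively and discard every matrix that is proportional to an earlier one. This gives a bijection $\nu:\Z\to\Gamma$ for which the functions
\[
a*b=\nu^{-1}(\nu(a)\nu(b))\qquad\text{and}\qquad \mu(k)=\nu^{-1}(\epsilon(k))
\]
are computable. By Theorem \ref{thm:godel}, both are definable in $\Z$. In particular, $\nu$ interprets $\Gamma$ in $\Z$.

One composition of these interpretations is the map $\mu(k)\mapsto k$ in $\Z$, which is definable. The other is the map $\epsilon(k)\mapsto\nu(k)$ in $\Gamma$. Its inverse
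\[
\kappa:\Gamma\to\epsilon(\Z),\qquad \kappa(g)=\epsilon(\nu^{-1}(g)),
\]
is an isomorphism onto the definable group $H$ obtained by transporting $*$ to $\epsilon(\Z)$. It remains to prove the following.

\begin{claim}\label{claim:kappa}
The map $\kappa$ is definable.
\end{claim}

\begin{proof}
Consider the chain of definable sets
\[
\epsilon(\Z)\ \subseteq\ \epsilon(O)\ \subseteq\ \E\ \subseteq\ \Gamma .
\]
The map $\kappa$ is definable on the first, because $\kappa(\epsilon(k))=\epsilon(\mu(k))$. Each set separates the next:
\begin{enumerate}
\item $\epsilon(\Z)$ separates $\epsilon(O)$ by the relation ``$\theta+k$ divides $ma-s$'' (Lemma \ref{lem:O});
\item $\epsilon(O)$ separates $\E$ by the relation $y=e_{i,j}(a)$ (Claim \ref{claim:elementary});
\item $\E$ separates $\Gamma$ by the relation $[gx_1x_2g^{-1},y_1y_2y_3y_4]=1$ (Lemma \ref{lem:rigid}).
\end{enumerate}
Three applications of Lemma \ref{lem:extend} show that $\kappa$ is definable on $\Gamma$.
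\end{proof}

Both compositions are therefore trivial, which proves Theorem \ref{thm:main}. \qed

\section{Proofs of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:sentence}]
The construction of $*$ is effective in the finite data consisting of $d$, a defining polynomial of $K$, and $s$, and such data can be listed effectively. So there is a computable function $(n,a,b)\mapsto a*_nb$ on $\Z^3$ such that the operations $*_n$ run through the operations $*$ of \S\ref{sec:proof}, for all $(d,O)$. By recursion on $l$, there is a computable function $B(n,m,l)$, for $m,l\geq0$, that is nondecreasing in $l$ and satisfies
\[
B(n,m,0)=m,\qquad |a|,|b|\leq B(n,m,l)\ \Rightarrow\ |a*_nb|\leq B(n,m,l+1).
\]
Fix formulas without parameters that define in $\Z$ the order and these two functions. Let $\tau$ be the sentence saying that they define a discrete ring ordering and two functions with the stated properties of $B$.

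Let $\varphi$ be the following sentence about a group: for some values of the parameters, the formulas of \S\ref{sec:proof} for the ring $\epsilon(\Z)$ define a ring $A$ satisfying $\tau$, and the formula for $\kappa$ defines an isomorphism from the group onto $(A,*_n)$ for some $n\in A$. By \S\ref{sec:proof}, every $\PSL_d(O)$ satisfies $\varphi$.

Conversely, let $\Delta$ be a finitely generated group satisfying $\varphi$. Choose a finite symmetric generating set containing $1$, and choose $m\in A$ with $|\kappa(g)|\leq m$ for all generators $g$. By induction on the ordinary integer $l$, every product $g$ of $2^l$ generators satisfies $|\kappa(g)|\leq B(n,m,l)$. If some $l'\in A$ exceeded all ordinary integers, then $B(n,m,l')$ would bound $\kappa(\Delta)=A$, which is absurd. Since $A$ is discretely ordered, it follows that $A\cong\Z$. Hence $\Delta\cong(\Z,*_n)$ for an ordinary integer $n$, and $\Delta$ is isomorphic to some $\PSL_d(O)$.
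\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:subgroups}]
If $\Delta\subseteq\Gamma$ is a finitely generated subgroup, then $\nu^{-1}(\Delta)$ is recursively enumerable. So it is defined in $\Z$ by the formula of Theorem \ref{thm:godel}, for some value of the parameter. Transport this formula to $\epsilon(\Z)$ and pull it back by $\kappa$.
\end{proof}

\end{document}
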